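\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{An inverse square law for the stability of quantum filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How quickly does a quantum filter forget its initial state if the
observations are not required to commute? We show that in every quantum
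Markov model with a finite dimensional system, the information about the
initial state that is still to be emitted after $n$ steps is at most of
order $n^{-2}$, up to a power of $\log n$. No ergodicity, observability or
positivity is assumed, and the exponent $2$ is optimal. A stable filter
exists precisely when the model is detectable, and the information missing
from the observations then obeys the same bound. It follows that every
$C^*$-finitely correlated state is an approximate Markov chain, with
conditional mutual information at most $n^{-2+o(1)}$ across $n$ sites.
\end{abstract}

\maketitle

\section{Introduction}

An open quantum system is known to us through the field that it emits.
Quantum filtering theory \cite{Bel92,BHJ07} describes what can be inferred
about the system when this field is measured as it arrives. Since the
initial state is rarely known, one needs the inference to become
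independent of it. Van Handel \cite{vH09} proved that this stability
property holds for observable models. For measured outputs much more is now
known. There is a necessary and sufficient condition for irreducible models
\cite{ABBP25}, and there are exponential rates for perfect measurements
\cite{BFPP19,BAGG26}.

All these results rest on the self-nondemolition property: the observations
generate a commutative algebra, so that one can condition on their values
and use the Bayes formula. If the field is stored in a quantum memory, or
fed to another quantum device, this property is lost. There are then no
trajectories and no filtering equation. The filter must be understood as a
quantum channel which reconstructs the system, together with its
correlations, from the field. Its stability is governed by the conditional
mutual information between the initial and the present system, given the
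field.

The same quantity is studied in the theory of quantum spin chains. The
stationary outputs of finite dimensional systems are the $C^*$-finitely
correlated states of Fannes, Nachtergaele and Werner \cite{FNW92}, and the
decay of their conditional mutual information determines how well they are
approximated by local Gibbs states \cite{KB19}. Chen, Kato and Brand\~ao
\cite{CKB20} asked when this decay is exponential. They proved that it is
for certain bistochastic models and for models with a forgetful component;
see also Ref.\ \cite{HGNW26}, and Ref.\ \cite{SK22} for purely generated
states. It is not always so. Newsom and Levin \cite{NL26} recently found
algebraic decay in a fermionic chain prepared by a circuit of depth two.
This leaves the basic question of how slow the forgetting can be. The area
law constrains the decay when the two outer regions have fixed size (cf.\
Ref.\ \cite{CG26}), but it gives no rate when they are the whole past and
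the whole future, which is the case that matters for filtering.

We determine the worst possible exponent. For every model with a finite
dimensional system, the information that is still to come after $n$ steps
is $O(n^{-2}\log^\gamma n)$, where $\gamma$ is an absolute constant
(theorem \ref{thm:main}). Consequently a filter is either unstable, or
stable at this rate, and a detectability condition decides between the two
(theorem \ref{thm:filter}). In finite dimension, this extends the main
theorem of Ref.\ \cite{vH09} to noncommuting observations and supplies it
with a rate. A qubit model of the free fermion type considered in Ref.\
\cite{NL26} shows that the exponent cannot be improved.

The model and the results are stated in section \ref{sec:model}. The proof
gains two factors of $1/n$, for different reasons. The first, in section
\ref{sec:ls}, comes from an idea of Ref.\ \cite{vH09}: whatever can be seen
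in the infinite future can be seen in a bounded time. For the second we
compare the output with the outputs obtained by resetting the system at a
time $j$. In section \ref{sec:reset} we show, by induction on scales, that
the singular parts of these $n$ states are almost mutually orthogonal. A
given estimation error can therefore have only a small overlap with most of
them. Section \ref{sec:proof} turns a small overlap into a bound on the
error, and section \ref{sec:example} contains the example.

\section{The filtering model}
\label{sec:model}

A \emph{model} consists of the following objects.
\begin{itemize}
\item A \emph{system} $S$ with Hilbert space $\mathbb{C}^p$, $p<\infty$;
\item separable Hilbert spaces $\mathsf{B}$ and $\mathsf{E}$, which carry
the observed and the lost part of the field emitted in one step;
\item an isometry
$V:\mathbb{C}^p\to\mathsf{B}\otimes\mathbb{C}^p\otimes\mathsf{E}$.
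\end{itemize}
The $j$th application of $V$ produces outputs $B_j$ and $E_j$. We write
$B_{(j,k]}=B_{j+1}\cdots B_k$ and $B_{n]}=B_{(0,n]}$. Let $\cN_n$ be the
channel which takes the initial state to the state of $B_{n]}S$ after $n$
steps. Then $\cM_n=\Tr_S\cN_n$ gives the state of the observations, and
$\cT=\Tr_{B_1}\cN_1$ is the dynamics of the system. Operators and channels
act as the identity on all tensor factors on which they are not defined.

\begin{remark}
The solution $U_t$ of a Hudson--Parthasarathy equation with initial space
$\mathbb{C}^p$ \cite{Par92} gives a model in this sense. One takes
$V\psi=U_1(\psi\otimes\text{vacuum})$, and lets $\mathsf{B}$ and
$\mathsf{E}$ be the Fock spaces over $[0,1]$ of the accessible and the
inaccessible noises.
\end{remark}

\begin{definition}[Stability]
A \emph{filter} is a sequence of channels $\cR_n$ from $B_{n]}$ to
$B_{n]}S$. The model is \emph{stable} if there is a filter with
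$\|\cN_n-\cR_n\cM_n\|_\diamond\to0$, where $\|\cdot\|_\diamond$ is the
completely bounded trace norm.
\end{definition}

To see the connection with the usual notion, suppose that the outputs are
diagonal in a fixed basis, so that they form a classical record. Let
$\cR_n$ append to the record the conditional state computed from the
initial guess $1/p$. Then $\|\cN_n\varrho-\cR_n\cM_n\varrho\|_1$ is the
expected trace distance between this estimate and the one computed from the
true initial state $\varrho$.

\begin{definition}[Detectability]
Let $\cU=\bigcap_n\ker\cM_n\subset M_p$. The model is \emph{observable} if
$\cU=\{0\}$, and \emph{detectable} if $\|\cN_nX\|_1\to0$ for every
$X\in\cU$.
\end{definition}

Thus in a detectable model, two initial states with the same observations
lead asymptotically to the same joint state of system and observations.

We denote by $H$ the von Neumann entropy, by $D$ the relative entropy, and
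by $I(A:A'|B)=I(A:BA')-I(A:B)$ the conditional mutual information.
Logarithms are natural. Given an initial state $\varrho$, let $R$ be a
$p$-dimensional reference system which purifies it, and set
$$
 I_n(\varrho)=I(R:S\,|\,B_{n]}),\qquad
 J_n(\varrho)=\sup_{N>n}I(R:B_{(n,N]}\,|\,B_{n]}).
$$
The first quantity is evaluated at time $n$. It is the information about
the initial state that the system holds in addition to the observations.
The second is the part of this information which will eventually be
observed. Our main result is the following.

\begin{theorem}
\label{thm:main}
There is an absolute constant $\gamma$ with the following property. For
every model there is $C<\infty$ such that, for all $\varrho$ and $n\ge2$,
$$
 J_n(\varrho)\le C\,\frac{\log^\gamma n}{n^2},\qquad
 0\le I_n(\varrho)-\lim_{k\to\infty}I_k(\varrho)
 \le C\,\frac{\log^\gamma n}{n^2}.
$$
\end{theorem}

\begin{theorem}
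\label{thm:filter}
The following are equivalent:
\begin{enumerate}
\item the model is detectable;
\item $\sup_\varrho I_n(\varrho)=O(n^{-2}\log^\gamma n)$;
\item $I_n(1/p)\to0$;
\item the model is stable.
\end{enumerate}
When they hold, there is a filter with
$\|\cN_n-\cR_n\cM_n\|_\diamond^2=O(n^{-2}\log^\gamma n)$.
\end{theorem}

\begin{corollary}
\label{cor:fcs}
Consider any $C^*$-finitely correlated state on a spin chain with finite
dimensional sites. Let $H_n$ be the entropy of $n$ consecutive sites and
$h$ the entropy density. There are constants $c,C$ such that for $n\ge2$
and any three consecutive intervals $A,B,A'$ with $|B|=n$,
$$
 I(A:A'|B)\le C\,\frac{\log^\gamma n}{n^2},
$$
and moreover
$$
 0\le nh+c-H_n\le C\,\frac{\log^\gamma n}{n^2},\qquad
 0\le H_{n+1}-H_n-h\le C\,\frac{\log^\gamma n}{n^3}.
$$
\end{corollary}

The powers of $n$ in theorem \ref{thm:main}, in condition (2), and in
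corollary \ref{cor:fcs} are attained by the model of proposition
\ref{prop:example}.

We collect the facts about entropy that will be used. Fix finite rank
projections $P_k\uparrow1$ on $\mathsf{B}$, and call the channel
$Y\mapsto P_kYP_k\oplus\Tr[(1-P_k)Y]$ a \emph{compression}. The mutual
information of a finite dimensional system with any other system is the
limit of its values after compression of the outputs, by monotonicity and
lower semicontinuity of $D$ \cite{OP93}. Inequalities between such
quantities may therefore be derived in finite dimension, where we use the
chain rule, strong subadditivity and data processing freely. For instance,
every extension of $\varrho$ is obtained from its purification by a channel
on $R$. Hence if $A$ is any system present at time $j$, and $S$ has the
marginal state $\varrho$ at that time, then
\begin{equation}
\label{eq:shift}
 I(A:B_{(j+n,N]}\,|\,B_{(j,j+n]})\le J_n(\varrho).
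\end{equation}
Next, let $A,A'$ be finite dimensional and $B$ arbitrary. The
Alicki--Fannes inequality \cite{AF04,Win16} gives
\begin{equation}
\label{eq:AF}
 |I(A:B)_\rho-I(A:B)_{\rho'}|\le C\eta\log(4/\eta),\qquad
 \eta=\|\rho-\rho'\|_1,
\end{equation}
where $C$ depends only on the dimension of $A$. By the theorem of Fawzi and
Renner \cite{FR15,JRSWW18}, for every state $\rho$ there is a channel $\cR$
from $B$ to $BA'$ with
\begin{equation}
\label{eq:FR}
 \|\rho_{ABA'}-\cR(\rho_{AB})\|_1\le2\,I(A:A'|B)^{1/2}.
\end{equation}

\section{Observability and least squares}
\label{sec:ls}

In this section we reduce theorem \ref{thm:main} to a statement about least
squares estimates in a stationary model, and we prove it with the exponent
$1$ in place of $2$. This weaker bound is needed to start the argument of
the later sections.

\subsection{Reduction to a primitive model}

\begin{lemma}
\label{lem:Q}
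There are $m_0\ge1$, at most $p^2$ density matrices $\varrho_\alpha$, and
self-adjoint operators $o_\alpha$ on $\mathsf{B}^{\otimes m_0}$, supported
in the range of some $P_k^{\otimes m_0}$, such that
$$
 \cQ X=\sum_\alpha\Tr[o_\alpha\cM_{m_0}X]\,\varrho_\alpha
$$
satisfies $X-\cQ X\in\cU$ for all $X\in M_p$.
\end{lemma}

\begin{proof}
The kernels of $\cM_n$ decrease, so $\cU=\ker\cM_{m_0}$ for some $m_0$.
Choose the $\varrho_\alpha$ to form a basis of $M_p/\cU$. The operators
$\cM_{m_0}\varrho_\alpha$ are linearly independent, and remain so when cut
down by $P_k^{\otimes m_0}$ for large $k$. Let $(o_\alpha)$ be a dual
family.
\end{proof}

Call a model \emph{primitive} if $\cT^n\varrho\to\tau$ for all $\varrho$,
where $\tau$ is invertible.

\begin{lemma}
\label{lem:reduce}
To prove theorem \ref{thm:main}, it suffices to show that
$J_n(\tau)=O(n^{-2}\log^\gamma n)$ for every primitive model.
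\end{lemma}

\begin{proof}
As the state of $RB_{n]}SE_{n]}$ is pure,
$$
 I_n(\varrho)=2H(R)-I(R:B_{n]})-I(R:E_{n]}).
$$
So $I_n$ is nonincreasing, and the second bound of the theorem follows from
the first, applied to the given model and to the one with $\mathsf{B}$ and
$\mathsf{E}$ interchanged.

Since $J_n$ is nonincreasing, we may group a fixed number of steps into
one. By the Perron--Frobenius theory of channels \cite{EH78},
\cite[Ch.\ 6]{Wol12}, we may then assume the following. There are mutually
orthogonal subspaces $\mathsf{S}_i\subset\mathbb{C}^p$ with
$V\mathsf{S}_i\subset\mathsf{B}\otimes\mathsf{S}_i\otimes\mathsf{E}$, on
each of which the model is primitive, with invariant state $\tau_i$.
Moreover $\cT^n\varrho$ is exponentially close, uniformly in $\varrho$, to
a state $\varrho'$ on $\bigoplus_i\mathsf{S}_i$ whose diagonal blocks have
the form $w_i\tau_i$. (One takes for $\varrho'$ the spectral projection of
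$\cT^n\varrho$ corresponding to the eigenvalues of modulus one.) Close
states have close purifications, so by \eqref{eq:shift} and \eqref{eq:AF}
$$
 J_{2n}(\varrho)\le J_n(\cT^n\varrho)\le J_n(\varrho')+Ce^{-cn}.
$$
When the initial state is $\varrho'$, the state of $RB_{N]}$ is a mixture,
with weights $w_i$, of states generated by the $i$th model from extensions
of $\tau_i$; the cross terms vanish on tracing out $S$. Adjoining the label
$Z=i$ to $R$, we obtain
$$
 J_n(\varrho')\le\sup_N I(Z:B_{(n,N]}\,|\,B_{n]})+\sum_iw_iJ_n(\tau_i).
$$
Identify two labels if their stationary outputs coincide, and let $Z'$ be
the class of $Z$. The first term on the right is at most
$H(Z')-I(Z':B_{n]})$. For two labels in different classes, some test on
finitely many consecutive outputs has different expectations. Repeat this
test on blocks separated by a fixed, large gap. By primitivity its
conditional success probabilities stay close to the stationary ones, so
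Azuma's inequality shows that $Z'$ can be determined from $B_{n]}$ with
exponentially small error. By Fano's inequality, $H(Z')-I(Z':B_{n]})$ is
exponentially small.
\end{proof}

From now until the end of section \ref{sec:law} the model is primitive. We
put $\delta_n=J_n(\tau)$ and $c_0=\|\tau^{-1}\|$, so that every density
matrix is at most $c_0\tau$. The letter $K$ denotes absolute constants. The
letter $C$ denotes constants which depend only on $p$, $c_0$, $m_0$ and an
upper bound for the $\|o_\alpha\|$. Thresholds such as ``large $n$'' depend
on the same data.

We may assume that $\mathsf{B}$ is finite dimensional and that each output
has passed through a depolarizing channel of small positive strength.
Indeed, compression and depolarization do not change $\cT$. For large $k$
and small strength, lemma \ref{lem:Q} holds for the modified model with the
same $m_0$ and $\cQ$, and with $\|o_\alpha\|$ at most doubled. Our bounds
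are thus uniform, and pass to the limit for each $n$ and $N$. The
depolarization serves only to make the output states below invertible.

\subsection{Least squares estimates}

We write $x\circ y=(xy+yx)/2$, and $\rho(x)=\Tr[\rho x]$ for a positive
operator $\rho$. Let $\rho,\sigma$ be positive and invertible, with
eigenvalues $\rho_i,\sigma_k$. For a function $\varphi$ on $\mathbb{R}$,
let $\varphi_{\rho,\sigma}[X]$ be obtained by multiplying the entries of
$X$ between the two eigenbases by $\varphi(\log\rho_i-\log\sigma_k)$. If
$\varphi$ is the Fourier transform of a measure of total variation
$\|\varphi\|_{\mathrm A}$, then $\varphi_{\rho,\sigma}[X]$ is the integral
of $\rho^{iu}X\sigma^{-iu}$ against this measure. Therefore
\begin{equation}
\label{eq:mult}
 \|\varphi_{\rho,\sigma}[X]\|\le\|\varphi\|_{\mathrm A}\|X\|,\qquad
 \|\varphi\|_{\mathrm A}^2\le K\|\varphi\|_{L^2}\|\varphi'\|_{L^2},
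\end{equation}
where the second bound follows from Plancherel's theorem and the
Cauchy--Schwarz inequality. The functions $\sech(x/2)$ and
$e^{-\varepsilon^2x^2}$ are transforms of probability measures.

For self-adjoint $s$, consider the least squares problem (cf.\ Ref.\
\cite{Per71})
$$
 q(s,\rho)=\max_{z=z^*}\{2\Tr[zs]-\rho(z^2)\}
 =\sum_{i,k}\frac{2|s_{ik}|^2}{\rho_i+\rho_k}.
$$
The value $q$ is nonincreasing in $\rho$, and by the Kadison--Schwarz
inequality it does not increase when a channel is applied to both
arguments. The maximizer $b$ solves $b\circ\rho=s$, that is,
\begin{equation}
\label{eq:sech}
 b=\sech(x/2)_{\rho,\rho}[\rho^{-1/2}s\rho^{-1/2}].
\end{equation}
In particular $\|b\|\le1$ if $\pm s\le\rho$.

An \emph{estimation problem} consists of a finite dimensional system $B_0$,
a state $\hat\rho$ of $B_0S$ whose marginal on $S$ is $\tau$ and whose
marginal on $B_0$ is invertible, and an operator $\hat s$ with
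$\pm\hat s\le\hat\rho$. Put
$$
 \rho_j=\cM_j\hat\rho,\qquad s_j=\cM_j\hat s,\qquad q_j=q(s_j,\rho_j),
$$
and let $b_j$ be the corresponding maximizer, an operator on $B_0B_{j]}$.
For $j\le k$, the operator $b_j$ is the orthogonal projection of $b_k$ onto
the self-adjoint operators on $B_0B_{j]}$, for the inner product
$\rho_k(x\circ y)$. Hence
$$
 \rho_k((b_k-b_j)^2)=q_k-q_j .
$$
Let $\epsilon_n\le1$ be the supremum of $q_N-q_n$ over all $N\ge n$ and all
estimation problems.

Given a problem and a horizon $N$, we write
$$
 \rho=\rho_N,\qquad \pi_j=\rho_j\otimes\cM_{N-j}\tau .
$$
Thus $\pi_j$ is the state of $B_0B_{N]}$ when the system is \emph{reset} to
$\tau$ at time $j$.

\begin{lemma}
\label{lem:residual}
For $j+m_0\le N$ and every self-adjoint $z$ on $B_0B_{N]}$,
$$
 |\rho(z\circ(b_N-b_j))|^2\le C\,(q_{j+m_0}-q_j)\,\pi_j(z^2).
$$
\end{lemma}

\begin{proof}
Let $X=\cN_j\hat s-b_j\circ\cN_j\hat\rho$, an operator on $B_0B_{j]}S$. As
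$b_j$ does not act on $S$, we have
$\cM_lX=(b_{j+l}-b_j)\circ\rho_{j+l}$ for every $l$. Put
$z_\alpha=\Tr_{B_{(j,N]}}[z\,\cM_{N-j}\varrho_\alpha]$. Since
$\cM_{N-j}=\cM_{N-j}\cQ$,
$$
 \rho(z\circ(b_N-b_j))
 =\sum_\alpha\rho\big((z_\alpha\otimes o_\alpha)\circ(b_{j+m_0}-b_j)\big).
$$
Now apply the Cauchy--Schwarz inequality. It remains to observe that
$\rho_j(z_\alpha^2)\le(\rho_j\otimes\cM_{N-j}\varrho_\alpha)(z^2)
\le c_0\,\pi_j(z^2)$ by the Kadison--Schwarz inequality.
\end{proof}

\subsection{From least squares to entropy}

We use a standard representation of the relative entropy as an integral of
quadratic forms; see Refs.\ \cite{LR99,GR22}.

\begin{lemma}
\label{lem:entropy}
$\delta_n\le C\epsilon\log^2(2/\epsilon)$ whenever
$\epsilon_n\le\epsilon\le1$.
\end{lemma}

\begin{proof}
Let $\psi$ be the purification of $\tau$ on $RS$, and put
$\bar\psi=(1/p)\otimes\tau$, $\theta=\psi-\bar\psi$ and
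$\psi_a=(1-a)\psi+a\bar\psi$. Then $\pm\theta\le p^2\bar\psi$. The quantity
$D_n=D(\cM_n\psi\|\cM_n\bar\psi)$ differs from $I(R:B_{n]})$ by a constant.
By Taylor's formula,
$$
 D_n=\int_0^1a\sum_{i,k}|(\cM_n\theta)_{ik}|^2\,
 \frac{\log\lambda_i-\log\lambda_k}{\lambda_i-\lambda_k}\,da,
$$
where the entries are taken in an eigenbasis of $\cM_n\psi_a$, with
eigenvalues $\lambda_i$. The last fraction equals
$\int_0^1\{(\lambda_i+u\lambda_k)^{-1}+(u\lambda_i+\lambda_k)^{-1}\}
(1+u)^{-1}du$. Thus
$$
 D_n=\frac12\int_0^1\!\!\int_0^1
 a\,q(\cM_ns,\cM_n\psi_{a,u})\,\frac{du\,da}{1+u},\quad
 s=\begin{pmatrix}0&\theta\\ \theta&0\end{pmatrix},\quad
 \psi_{a,u}=\begin{pmatrix}\psi_a&0\\0&u\psi_a\end{pmatrix}.
$$
We have $\pm s\le p^2a^{-1}u^{-1/2}\psi_{a,u}$. After normalization this is
an estimation problem, so the increase of $aq$ between times $n$ and $N$ is
at most $2p^4\epsilon/(au)$. Also
$aq\le q(s,\bar\psi\oplus u\bar\psi)\le4p^4$ at all times, by monotonicity.
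It follows that
$\delta_n\le C\int_0^1\int_0^1\min\{1,\epsilon/(au)\}\,du\,da$, which gives
the claim.
\end{proof}

\begin{corollary}
\label{cor:first}
$\epsilon_n\le C/n$ and $\delta_n\le Cn^{-1}\log^2n$ for $n\ge2$.
\end{corollary}

\begin{proof}
Take $z=b_N-b_j$ in lemma \ref{lem:residual}, use $\|z\|\le2$, and let
$N\to\infty$. For $d_j=\lim_Nq_N-q_j$ this gives
$d_j^2\le C(d_j-d_{j+m_0})$, so that $1/d_{j+m_0}\ge1/d_j+1/C$. This proves
the first bound, and lemma \ref{lem:entropy} gives the second.
\end{proof}

\section{Absolute continuity and resetting}
\label{sec:reset}

If $\pi_j$ were bounded by a fixed multiple of $\rho$, lemma
\ref{lem:residual} would give exponential decay. In general $\pi_j$ has a
part which is singular, or nearly singular, with respect to $\rho$. The
purpose of this section is to compare the singular parts for different $j$.

Throughout the section we fix an estimation problem, an integer $n$, and
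$N\ge4n$. An \emph{interval} is a set of consecutive reset times in
$[n,2n)$. All operators act on $B_0B_{N]}$, and $\|\cdot\|_2$ is the
Hilbert--Schmidt norm.

\begin{definition}[Splitting]
A \emph{splitting} of an interval $J$ is a decomposition
$$
 \pi_j^{1/2}=\rho^{1/2}X_j+\xi_j,\qquad j\in J.
$$
Its \emph{overlap} is
$$
 \beta(\xi)=\sup_{\|W\|_2\le1}\sum_{j\in J}\|W^*\xi_j\|_1^2 .
$$
It is an $(A,\Lambda)$-\emph{splitting} if $\beta(\xi)\le A$ and
$\sum_jX_jX_j^*\le\Lambda$.
\end{definition}

Note that $\beta^{1/2}$ is a norm on families of operators, that
$\beta(\xi)\le\sum_j\|\xi_j\|_2^2$, and that $\beta$ is subadditive when
families are joined. The choice $X_j=0$ gives a $(|J|,0)$-splitting. On the
other hand, the square roots of states with orthogonal supports have
overlap $1$. We will come within a power of $\log n$ of this value.

\subsection{Local tests}

We first show that the singular part produced by a reset can be found by
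looking near the time of the reset. For $J=\{j_1,\ldots,j_2\}$ and
$1\le r\le n$, the \emph{window} of $J$ is $B_{(j_1-r,\,j_2+r]}$.

\begin{lemma}
\label{lem:local}
Let $0<t\le1/|J|$ and $\sigma=\rho+t\sum_{j\in J}\pi_j$. There is an
operator $G$ on the window of $J$ such that $\|G\|^2\le K$,
$\rho(GG^*)\le Kt|J|$, and
$$
 (1-G)\sigma^{1/2}=\rho^{1/2}Y+Z,\qquad\|Y\|^2\le K,\quad
 \|Z\|_2^2\le K\delta_r .
$$
\end{lemma}

\begin{proof}
Denote the window by $O$. Let $O_-$ and $O_+$ be its first and last $r$
sites, and let $L$ and $L'$ be everything to its left (including $B_0$) and
to its right. Introduce a classical register $\Xi$ which selects $\rho$ or
one of the $\pi_j$, with probabilities proportional to $1,t,\ldots,t$. Then
\begin{align*}
 I(\Xi:LL'|O)&=I(\Xi:L|O)+I(\Xi:L'|LO)\\
 &\le I(L:\Xi,O\setminus O_-\,|\,O_-)+I(\Xi,L,O\setminus O_+:L'\,|\,O_+).
\end{align*}
The joint state is obtained from $\rho$ by a channel acting on
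$B_{(j_1,N]}$. By data processing and \eqref{eq:shift}, the first term is
therefore at most $\delta_r$. So is the second, because no reset occurs
after time $j_2$ and the system has marginal $\tau$ at that time.

The left side is the average, over the selected state, of the loss in its
relative entropy to the mixture on restriction to $O$. Each loss is
nonnegative, and $\rho$ is selected with probability at least $1/2$. Hence
\begin{equation}
\label{eq:loss}
 D(\rho\|\sigma)-D(\rho_O\|\sigma_O)\le4\delta_r .
\end{equation}

We now use the resolvent argument of Petz \cite{Pet03}, in the quantitative
form of Ref.\ \cite{CV20}. On Hilbert--Schmidt operators let
$\Delta a=\rho a\sigma^{-1}$, and define $\Delta_O$ in the same way from
$\rho_O,\sigma_O$. The isometry $U(a\sigma_O^{1/2})=a\sigma^{1/2}$
satisfies $U^*\Delta U=\Delta_O$. Consequently the vector
$z_\lambda=(\Delta+\lambda)^{-1}\sigma^{1/2}
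-U(\Delta_O+\lambda)^{-1}\sigma_O^{1/2}$ satisfies
$$
 \langle z_\lambda,(\Delta+\lambda)z_\lambda\rangle
 =\langle\sigma^{1/2},(\Delta+\lambda)^{-1}\sigma^{1/2}\rangle
 -\langle\sigma_O^{1/2},(\Delta_O+\lambda)^{-1}\sigma_O^{1/2}\rangle .
$$
We have
$D(\rho\|\sigma)=\langle\sigma^{1/2},\Delta\log\Delta\,\sigma^{1/2}\rangle$
and $x\log x=\int_0^\infty
(\frac{x}{1+\lambda}-1+\frac{\lambda}{x+\lambda})\,d\lambda$. So
\eqref{eq:loss} gives
$\int_0^\infty\lambda^2\|z_\lambda\|_2^2\,d\lambda\le4\delta_r$. Choose
$\lambda\in[1,2]$ and $\lambda'\in[3,4]$ with
$\|z_\lambda\|_2^2,\|z_{\lambda'}\|_2^2\le4\delta_r$, and put
$$
 f(x)=\frac{(1+\lambda)(1+\lambda')\,x}{(x+\lambda)(x+\lambda')},\qquad
 G=1-f(\Delta_O)1,\qquad Y=\Delta^{-1/2}f(\Delta)1 .
$$
Applying \eqref{eq:mult} to $f(e^x)$ and $e^{-x/2}f(e^x)$ bounds $\|G\|$
and $\|Y\|$. Further,
$$
 (1-G)\sigma^{1/2}=Uf(\Delta_O)\sigma_O^{1/2},\qquad
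 \rho^{1/2}Y=f(\Delta)\sigma^{1/2}.
$$
By partial fractions the difference $Z$ is a linear combination of
$z_\lambda$ and $z_{\lambda'}$ with bounded coefficients. Finally $f(1)=1$,
so $x(1-f(x))^2\le K(1-\sqrt x)^2$, and
$$
 \rho(GG^*)
 =\langle\sigma_O^{1/2},\Delta_O(1-f(\Delta_O))^2\sigma_O^{1/2}\rangle
 \le K\|\sigma_O^{1/2}-\rho_O^{1/2}\|_2^2\le Kt|J| .
$$
The last step is the Powers--St{\o}rmer inequality
$\|a^{1/2}-b^{1/2}\|_2^2\le\|a-b\|_1$ \cite{PS70}.
\end{proof}

\subsection{Merging splittings}

Tests on disjoint windows commute, and it is very unlikely that many of
them respond at once. This allows us to join many splittings at little cost
in the overlap.

\begin{proposition}
\label{prop:merge}
Let $1\le m\le r\le\ell\le n$ be integers, and let
$\ell^{-2}\le t\le1/m$, $\theta\ge1$ and $A\ge1$. Suppose that every
interval of length at most $m$ has an $(A,1/t)$-splitting. Then every
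interval of length at most $\ell$ has a splitting with
$$
 \|X_j\|^2\le\frac Kt,\qquad\sum_jX_jX_j^*\le\frac{K\ell}{mt},\qquad
 \beta(\xi)\le K\Big(\frac{r}{m}\,AM+\frac{\ell\,\delta_r}{mt}\Big),
$$
where
$$
 M=1+\frac1\theta\Big(3\log\ell+c_0e^\theta\,\frac{\ell mt}{r}\Big).
$$
\end{proposition}

\begin{proof}
Divide the interval into at most $2\ell/m$ consecutive blocks $J$ of length
$m$, the last one possibly shorter. On each block take an
$(A,1/t)$-splitting $(X_j^0,\xi_j^0)$, and let $\sigma_J,G_J,Y_J,Z_J$ be as
in lemma \ref{lem:local}. Then
\begin{equation}
\label{eq:dom}
 \sum_{j\in J}\xi_j^0\xi_j^{0*}\le2\sum_{j\in J}\pi_j+\frac2t\,\rho
 =\frac2t\,\sigma_J ,
\end{equation}
so $\xi_j^0=\sigma_J^{1/2}T_j$ with $\sum_{j\in J}T_jT_j^*\le2/t$. Define a
new splitting by
$$
 X_j=X_j^0+Y_JT_j,\qquad\xi_j=G_J\xi_j^0+Z_JT_j\qquad(j\in J).
$$
On each block $\sum_{j\in J}X_jX_j^*\le K/t$, which gives the first two
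assertions. The family $(Z_JT_j)$ has overlap at most
$\sum_J\sum_j\|Z_JT_j\|_2^2\le K\ell\delta_r/(mt)$.

It remains to bound the overlap of $(G_J\xi_j^0)$. Sort the blocks by their
index modulo $\lceil2r/m\rceil+1$. This gives at most $4r/m$ classes. Each
contains at most $\ell/r$ blocks, and their windows are disjoint. It
suffices to bound the overlap within one class by $KAM$, so from now on $J$
ranges over one class.

Let $K_0$ be the constant of lemma \ref{lem:local}. The operators
$F_J=G_JG_J^*/K_0$ commute and have spectrum in $[0,1]$. Measure them from
left to right. Whatever the earlier outcomes, the state of the system at
the start of a window is at most $c_0\tau$. Hence the conditional mean of
$F_J$ is at most $c_0\rho(F_J)\le c_0mt$, provided that no reset occurs
inside its window. For fixed $J$ it follows that, in the state $\rho$ and
in each state $\pi_j$ with $j\in J$,
$$
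 \mathbf{E}\exp\Big(\theta\sum_{J'\ne J}F_{J'}\Big)
 \le\exp\Big(c_0e^\theta\,\frac{\ell mt}{r}\Big).
$$
Let $Q_J$ be the spectral projection $\{\sum_{J'\ne J}F_{J'}>M-1\}$. By
Markov's inequality and $\Tr\sigma_J\le2$, we have
$\sigma_J(Q_J)\le2\ell^{-3}$.

Let $Q$ be the spectral projection $\{\sum_JF_J\le M\}$. Then $1-Q\le Q_J$,
and $Q_J$ commutes with $G_J$. Using \eqref{eq:dom} and $t\ge\ell^{-2}$, we
get
$$
 \sum_J\sum_{j\in J}\|(1-Q)G_J\xi_j^0\|_2^2
 \le\frac{2K_0}{t}\sum_J\sigma_J(Q_J)\le4K_0 .
$$
For the remaining part, the hypothesis on each block gives
$$
 \sum_J\sum_{j\in J}\|W^*QG_J\xi_j^0\|_1^2
 \le A\sum_J\|G_J^*QW\|_2^2\le K_0AM\|W\|_2^2 .
$$
The last two estimates complete the proof.
\end{proof}

\section{Proof of the main results}
\label{sec:proof}

We would like to apply lemma \ref{lem:residual} to an operator $z$ which is
close to the estimation error in the state $\rho$, and small on the
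singular part of $\pi_j$. For commuting observations one would multiply the
error by an indicator function. The following lemma is a substitute for
this operation.

\subsection{An approximation lemma}

\begin{lemma}
\label{lem:approx}
Let $\rho$ be an invertible density matrix, let $\nu\ge0$ with
$\Tr\nu\le4$, and let $y$ be self-adjoint with $\|y\|\le1/2$. Put
$\mu=\sum_{k\ge1}y^k\rho y^k$. For every $0<\varepsilon\le1/2$ there is a
self-adjoint $z$ such that
$$
 \rho((y-z)^2)+\nu(z^2)
 \le K\log(1/\varepsilon)\,\big(\|\mu^{1/2}\nu^{1/2}\|_1+\varepsilon\big).
$$
\end{lemma}

\begin{proof}
Put $\alpha=\rho+\mu$, $\sigma=\alpha+\nu$ and $s=y\circ\alpha$; note that
$\Tr\sigma\le6$. As $y\alpha y=\mu\le\alpha$, the operator
$\alpha^{-1/2}y\alpha^{1/2}$ is a contraction, and so $\pm s\le\alpha$. Let
$z$ solve $z\circ\sigma=s$. Then $\|z\|\le1$, and expanding the squares
gives
$$
 \rho((y-z)^2)+\nu(z^2)\le\alpha((y-z)^2)+\nu(z^2)
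 =\Tr[y(s-z\circ\alpha)].
$$
Since $\|\mu^{1/2}\nu^{1/2}\|_1=\|\alpha^{1/2}y\nu^{1/2}\|_1$, we must show
that
\begin{equation}
\label{eq:goal}
 \Tr[y(s-z\circ\alpha)]\le K\log(1/\varepsilon)\,
 \big(\|\alpha^{1/2}y\nu^{1/2}\|_1+\varepsilon\big).
\end{equation}

We first smooth the data. In this proof all multipliers are taken with
respect to $(\sigma,\sigma)$. Write $\tilde X=e^{-\varepsilon^2x^2}[X]$,
which is an average of the operators $\sigma^{iu}X\sigma^{-iu}$. Thus
$\tilde\alpha+\tilde\nu=\sigma$, $\pm\tilde s\le\tilde\alpha$ and
$\tilde z\circ\sigma=\tilde s$. By \eqref{eq:mult}, the function
$\chi(x)=\sech(x/2)(e^{-\varepsilon^2x^2}-1)$ has
$\|\chi\|_{\mathrm A}\le K\varepsilon^2$. We have
$$
 \tilde z-z=\chi[\sigma^{-1/2}s\sigma^{-1/2}],\qquad
 \tilde X-X=\sigma\circ\chi[\sigma^{-1/2}X\sigma^{-1/2}].
$$
Hence $\|\tilde z-z\|\le K\varepsilon^2$, and
$\|\tilde X-X\|_1\le K\varepsilon^2$ for $X=s,\alpha,\nu$. By the
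Powers--St{\o}rmer inequality, the square roots of $\alpha$ and $\nu$
change by at most $K\varepsilon$ in Hilbert--Schmidt norm. It is therefore
enough to prove \eqref{eq:goal} for
$\tilde s,\tilde z,\tilde\alpha,\tilde\nu$, with $y$ unchanged.

The smoothing gives control of $Y=\sigma^{-1/2}\tilde z\sigma^{1/2}$. By
\eqref{eq:sech},
$$
 Y=\big((1-\tanh(x/2))\,e^{-\varepsilon^2x^2}\big)
 [\sigma^{-1/2}s\sigma^{-1/2}].
$$
For $0<\eta\le1$, the function
$\tanh(x/2)(e^{-\eta^2x^2}-e^{-4\eta^2x^2})$ has $L^2$ norm at most
$K\eta^{-1/2}$, and its derivative has $L^2$ norm at most $K\eta^{1/2}$.
Its norm $\|\cdot\|_{\mathrm A}$ is thus at most $K$. Summing over
$\eta=\varepsilon,2\varepsilon,4\varepsilon,\ldots$ until $\eta$ is of
order one, we find $\|Y\|\le K\log(1/\varepsilon)$.

Now let $a=\sigma^{-1/2}\tilde\alpha\sigma^{-1/2}$ and
$a'=\sigma^{-1/2}\tilde\nu\sigma^{-1/2}$. These positive operators commute,
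because $a+a'=1$. Write
$\sigma^{-1/2}\tilde s\sigma^{-1/2}=a^{1/2}Ta^{1/2}$ with $\|T\|\le1$.
Since $\tilde s-\tilde z\circ\tilde\alpha=\tilde z\circ\tilde\nu$, the
operator
$\Gamma=\sigma^{-1/2}(\tilde s-\tilde z\circ\tilde\alpha)\sigma^{-1/2}$ has
two expressions:
$$
 \Gamma=a^{1/2}Ta^{1/2}-\tfrac12(Ya+aY^*)=\tfrac12(Ya'+a'Y^*).
$$
Expand $\Gamma=a\Gamma a+a'\Gamma a'+a\Gamma a'+a'\Gamma a$. Insert the
second expression in $a\Gamma a$, and the first in $a'\Gamma a'$. Each of
the resulting terms has the form $a^{1/2}Za'^{1/2}$, or is the adjoint of
such a term, with $\|Z\|\le K\log(1/\varepsilon)$. By polar decomposition,
$\sigma^{1/2}a^{1/2}$ and $\sigma^{1/2}a'^{1/2}$ equal $\tilde\alpha^{1/2}$
and $\tilde\nu^{1/2}$ up to unitary factors on the right. Therefore
$$
 |\Tr[y\,\sigma^{1/2}a^{1/2}Za'^{1/2}\sigma^{1/2}]|
 \le\|Z\|\,\|\tilde\alpha^{1/2}y\tilde\nu^{1/2}\|_1 .
$$
Adding up the terms proves \eqref{eq:goal}.
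\end{proof}

\subsection{The inverse square law}
\label{sec:law}

\begin{proposition}
\label{prop:double}
There is a constant $c_1$, depending on the same data as $C$, for which the
following holds when $n$ is large. Let $A\ge1$. Suppose that for every
estimation problem and every $N\ge4n$, the interval $[n,2n)$ has a
splitting with $\|X_j\|^2\le n/c_1$ for all $j$ and $\beta(\xi)\le A$. Then
$$
 \epsilon_{2n}\le\frac{\epsilon_n}{10}+CA\,\frac{\log^2n}{n^2}.
$$
\end{proposition}

\begin{proof}
Fix a problem and $N\ge4n$, and write $d_j=q_N-q_j$. Let $y=(b_N-b_n)/4$,
and let $\mu$ be as in lemma \ref{lem:approx}. Then $\rho(y^2)=d_n/16$ and
$\Tr\mu\le d_n$. We have
$$
 \sum_{j=n}^{2n-1}(q_{j+m_0}-q_j)\le m_0d_n,\qquad
 \sum_{j=n}^{2n-1}\|\mu^{1/2}\xi_j\|_1^2\le Ad_n .
$$
So there is $j\in[n,2n)$ such that both
$$
 q_{j+m_0}-q_j\le\frac{3m_0d_n}{n}\quad\text{and}\quad
 \|\mu^{1/2}\xi_j\|_1^2\le\frac{3Ad_n}{n}.
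$$
Put $\kappa=c_1/n\le1$ and $\nu=\kappa\,\xi_j\xi_j^*$. The bound on $X_j$
gives $\Tr\nu\le4$ and $\kappa\pi_j\le2\rho+2\nu$. Lemma \ref{lem:approx},
with $\varepsilon=n^{-2}$, provides $z$ such that
$$
 \zeta:=\rho((y-z)^2)+\nu(z^2)
 \le K\log n\,\Big(\frac{\sqrt{c_1Ad_n}}{n}+\frac1{n^2}\Big).
$$
In particular $\kappa\pi_j(z^2)\le4\zeta+d_n$.

As $b_j-b_n$ is orthogonal to $b_N-b_j$, we have
$d_j=4\rho(y\circ(b_N-b_j))$. Write $y=(y-z)+z$. Apply the Cauchy--Schwarz
inequality to the first part and lemma \ref{lem:residual} to the second.
This yields
$$
 d_{2n}\le d_j\le4\sqrt{\zeta d_n}
 +C\sqrt{\frac{d_n(4\zeta+d_n)}{c_1}},
$$
where $C$ does not depend on $c_1$. Choose $c_1$ so large that the right
side is at most $d_n/20+K\zeta$. Finally, the bound on $\zeta$ gives
$K\zeta\le d_n/20+CAn^{-2}\log^2n$.
\end{proof}

We will use the following elementary consequence of iteration. If
$\epsilon_{2n}\le\epsilon_n/10+Cn^{-a}\log^bn$ for large $n$, where
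$0<a\le2$ and $b\ge0$, then $\epsilon_n\le C'n^{-a}\log^bn$ for $n\ge2$.
This holds because $\epsilon_n$ is nonincreasing and $2^a<10$.

\begin{proof}[Proof of theorem \ref{thm:main}]
We apply proposition \ref{prop:merge} in three ways.

\emph{Step 1: an exponent greater than one.} A single time has a
$(1,0)$-splitting. Take
$$
 m=1,\qquad r=\lceil n^{2/3}\rceil,\qquad\ell=n,\qquad t=n^{-1/3},
 \qquad\theta=1.
$$
Then $M\le C\log n$. By corollary \ref{cor:first}, we obtain a splitting of
$[n,2n)$ with $\|X_j\|^2\le Kn^{1/3}$ and
$\beta(\xi)\le Cn^{2/3}\log^2n$. Proposition \ref{prop:double} gives
$\epsilon_n\le Cn^{-4/3}\log^4n$. By lemma \ref{lem:entropy},
\begin{equation}
\label{eq:54}
 \delta_n\le Cn^{-5/4}.
\end{equation}

\emph{Step 2: induction on scales.} Fix $n$, $N\ge4n$ and a problem. For
$\ell\le n$, let $A(\ell)$ be the least $A\ge1$ such that every interval of
length at most $\ell$ has an $(A,\ell^{11/10})$-splitting. Thus
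$A(\ell)\le\ell$. For large $\ell$, take
$$
 m=r=\lceil\ell^{20/21}\rceil,\qquad t=m^{-11/10},\qquad
 \theta=\tfrac1{21}\log\ell .
$$
Then $e^\theta\ell t\le1$, so that $M\le65$. By \eqref{eq:54} we have
$\ell\delta_r/(mt)\le C\ell^{-2/21}\le1$. Also
$K\ell/(mt)=K\ell m^{1/10}\le\ell^{11/10}$. Hence
$$
 A(\ell)\le K\,A(\lceil\ell^{20/21}\rceil)\qquad\text{for large }\ell .
$$
The constant here is absolute, and $O(\log\log\ell)$ iterations bring
$\ell$ below the threshold. We conclude that
$A(\ell)\le C\log^{\gamma_0}\ell$ for $2\le\ell\le n$, where $\gamma_0$ is
an absolute constant.

\emph{Step 3: the last scale.} Let $K$ be the constant of proposition
\ref{prop:merge}, and take
$$
 m=r=\lceil n^{9/10}\rceil,\qquad\ell=n,\qquad t=Kc_1/n,\qquad\theta=1 .
$$
For large $n$ we have $m^{11/10}\le1/t$, so the splittings of step 2 can be
used. Now $M\le C\log n$, and $\ell\delta_r/(mt)\le Cn^{-1/40}$ by
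\eqref{eq:54}. We obtain a splitting of $[n,2n)$ with
$\|X_j\|^2\le n/c_1$ and $\beta(\xi)\le C\log^{\gamma_0+1}n$. Proposition
\ref{prop:double} and lemma \ref{lem:entropy} give
$$
 \epsilon_n\le C\,\frac{\log^{\gamma_0+3}n}{n^2},\qquad
 \delta_n\le C\,\frac{\log^{\gamma_0+5}n}{n^2}.
$$
By lemma \ref{lem:reduce}, the theorem holds with $\gamma=\gamma_0+5$.
\end{proof}

\subsection{Filter stability and spin chains}

We now return to general models.

\begin{proof}[Proof of theorem \ref{thm:filter}]
\textbf{($1\Rightarrow2$)} By theorem \ref{thm:main}, it suffices to show
that $I_{2n}(\varrho)\to0$ for each $\varrho$. Let $B'$ be a compression of
$B_{(n,n+m_0]}$ which retains the operators $o_\alpha$ of lemma
\ref{lem:Q}. Then $I(B':R\,|\,B_{n]})\le J_n(\varrho)$. By \eqref{eq:FR},
some channel $\mathcal{L}$ from $B_{n]}$ to $RB_{n]}$ recovers the state of
$RB_{n]}B'$ from that of $B_{n]}B'$ with error at most
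$2J_n(\varrho)^{1/2}$.

Consider the operator $X=\rho_{RB_{n]}S}-\mathcal{L}(\rho_{B_{n]}S})$ at
time $n$. By the definition of $\cQ$, we have
$\|\cQ X\|_1\le CJ_n(\varrho)^{1/2}$. Therefore
$$
 \|\cN_nX\|_1\le CJ_n(\varrho)^{1/2}
 +2\|\cN_n(\mathrm{id}-\cQ)\|_\diamond .
$$
The last term tends to zero by detectability, as $M_p$ is finite
dimensional. But
$\cN_nX=\rho_{RB_{2n]}S}-\mathcal{L}(\rho_{B_{2n]}S})$. So \eqref{eq:AF}
and data processing give $I(S:RB_{2n]})\le I(S:B_{2n]})+o(1)$, which is the
claim.

\textbf{($2\Rightarrow3$)} This is immediate.

\textbf{($3\Rightarrow4$)} For $\varrho=1/p$, the states of $RB_{n]}S$ and
$RB_{n]}$ are the Choi states of $\cN_n$ and $\cM_n$. The norm
$\|\cdot\|_\diamond$ of a difference of channels on $M_p$ is at most $p$
times the trace norm of the difference of their Choi states. Thus
\eqref{eq:FR} gives a filter with
$\|\cN_n-\cR_n\cM_n\|_\diamond^2\le4p^2I_n(1/p)$. This also proves the last
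assertion of the theorem.

\textbf{($4\Rightarrow1$)} For $X\in\cU$ we have
$\cN_nX=(\cN_n-\cR_n\cM_n)X\to0$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:fcs}]
Embed the auxiliary algebra of the state in some $M_p$ and take a
Stinespring dilation. This exhibits the state as the output of a model
started in an invariant state. The first bound is then \eqref{eq:shift}
together with theorem \ref{thm:main}.

By strong subadditivity, $a_n=H_n-nh$ is concave and nondecreasing. The
mutual information of adjacent intervals is at most $2\log p$, so
$a_{2n}\ge2a_n-2\log p$. As $a_n=o(n)$, it follows that $a_n\le2\log p$.
Let $c=\lim_n a_n$. When $|A|,|A'|\to\infty$, the quantity $I(A:A'|B)$
tends to $c-a_n$, which gives the second bound. The third follows by
concavity, since $a_{2n+1}-a_{2n}\le(c-a_n)/n$.
\end{proof}

\section{An exactly solvable model}
\label{sec:example}

\subsection{Optimality of the exponent}

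As we mentioned, algebraic decay in a free fermion chain was found by
Newsom and Levin \cite{NL26}. We need an example within our class of models
for which the exponent is known exactly, and we give the short computation.
Let $S$, $B_j$ and $E_j$ be qubits, and define, with the factors in the
order $BSE$,
\begin{align*}
 V|0\rangle&=\tfrac12|100\rangle+\tfrac1{\sqrt2}|010\rangle
 +\tfrac12|001\rangle,\\
 V|1\rangle&=\tfrac12|110\rangle+\tfrac1{\sqrt2}|101\rangle
 +\tfrac12|011\rangle .
\end{align*}
One checks directly that $\cM_1$ is injective, so that the model is
observable, and that the state $\tau=1/2$ is invariant.

\begin{proposition}
\label{prop:example}
For this model and $n\ge1$,
$$
 I_n(\tau)=2J_n(\tau)
 =\sum_{k\ge1\ \mathrm{odd}}\frac{4}{k(4k^2(n+1)^2-1)}
 \sim\frac{7\zeta(3)}{8n^2},
$$
where $\zeta$ is the Riemann zeta function, and
$$
 H(B_{n]})=(n+1)(2\log2-1)-\sum_{k\ge1}\frac1{k(4k^2(n+1)^2-1)} .
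$$
\end{proposition}

\begin{proof}
Order the qubits as $R,B_1,\ldots,B_n,S,E_n,\ldots,E_1$, and identify their
Hilbert space with the exterior algebra of $\mathbb{C}^{2n+2}$. Purify
$\tau$ by $(|10\rangle+|01\rangle)/\sqrt2$. We have $V|0\rangle=u$ and
$V|1\rangle=v\wedge u$, where $u=(\frac12,\frac1{\sqrt2},\frac12)$ and
$v=(\frac1{\sqrt2},0,-\frac1{\sqrt2})$ are orthonormal. So one step
substitutes $v$ for the mode $S$ and multiplies by $u$ on the right, up to
a sign which is a unitary operator on the earlier $E_j$.

Up to a unitary on $E_{n]}$, the state at time $n$ is therefore
$f_0\wedge\cdots\wedge f_n$ with orthonormal vectors $f_j$. Their only
nonzero components outside $E_{n]}$ are as follows: $f_{j-1}$ and $f_j$
equal $1/2$ on $B_j$, while $f_0$ equals $1/\sqrt2$ on $R$ and $f_n$ equals
$1/\sqrt2$ on $S$.

In such a state the entropy of an interval of qubits is
$\sum_ih_2(\lambda_i)$, where $h_2$ is the binary entropy and the
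$\lambda_i$ are the eigenvalues of the Gram matrix of the restrictions of
the $f_j$ to the interval \cite{Pes03}. For the four intervals $B_{n]}$,
$RB_{n]}$, $B_{n]}S$ and $RB_{n]}S$, this matrix is tridiagonal of size
$L=n+1$. Its off-diagonal entries are $1/4$ and its inner diagonal entries
are $1/2$. The first (last) diagonal entry is $3/4$ if $R$ (respectively
$S$) is included, and $1/4$ otherwise. Its eigenvalues are
$\cos^2(\pi i/2L)$, where
$$
 i=1,\ldots,L\ \text{ for }B_{n]},\qquad
 i=0,\ldots,L-1\ \text{ for }RB_{n]}S,
$$
and $i=\frac12,\frac32,\ldots,L-\frac12$ in the two mixed cases. The
Fourier series of $\log|\sin(x/2)|$ and $\log|\cos(x/2)|$ give
$$
 h_2(\cos^2(x/2))=2\log2-1-\sum_{l\ge1}\frac{\cos2lx}{l(4l^2-1)} .
$$
On summing over $x=\pi i/L$, only the terms $l=kL$ survive. This gives the
stated formula for $H(B_{n]})=H(RB_{n]}S)$. It gives the same formula, with
a factor $(-1)^k$ in the sum, for $H(RB_{n]})=H(B_{n]}S)$. The expressions
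for $I_n$ and $J_n$ follow.
\end{proof}

\subsection{Some remarks}

Theorem \ref{thm:main} and proposition \ref{prop:example} determine the
worst case up to a power of $\log n$. We have not tried to make $\gamma$
small, and we do not know whether the logarithm can be removed. The
optimality concerns the information quantities $I_n$ and $J_n$. For the
error of the best filter in the norm $\|\cdot\|_\diamond$, theorem
\ref{thm:filter} gives the upper bound $n^{-1+o(1)}$, while \eqref{eq:AF}
gives the lower bound $n^{-2-o(1)}$ in the example. We have not determined
the exponent for this norm.

Finally, consider outer regions consisting of single sites. In the setting
of corollary \ref{cor:fcs}, summation by parts gives
$$
 nh+c-H_n=\sum_{k\ge n}(k-n+1)\,I(B_0:B_{k+1}\,|\,B_{k]}),
$$
where $B_0$ now denotes the site preceding $B_1$. The area law says that
this sum is finite, so a power law for $I(B_0:B_{k+1}\,|\,B_{k]})$ must
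have exponent greater than $2$; a constraint of this kind appears in Ref.\
\cite{CG26}. Corollary \ref{cor:fcs} shows that the exponent is in fact at
least $4$, and the model of proposition \ref{prop:example} attains this
value.

\end{document}
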